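\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Backward uniqueness in a half space]{A Short Proof of Backward Uniqueness\\
for Parabolic Operators in a Half Space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wu and Zhang proved backward uniqueness in $\R^n_+$, with no boundary
condition, for solutions of
$|\partial_tu+\partial_i(a^{ij}\partial_ju)|\leq N(|u|+|\nabla u|)$ with
$|u|\leq Ne^{N|x|^2}$, when the coefficients are Lipschitz and
$|x||\nabla_xa^{ij}|$ is small. We give a short, self-contained proof, which
needs only $x_n|\nabla_xa^{ij}|$ to be small. It uses the Carleman weight
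$\gamma(1-t)^2x_n^{3/2}-2\eps^2|x|^2$ on a bounded set where the second term
contributes only small errors. No unique continuation theorem and no
smoothing of the coefficients are required.
\end{abstract}

\maketitle

\section{Introduction}

Write $\R^n_+=\{x\in\R^n\,|\,x_n>0\}$. On $\R^n_+\times[0,T]$ we study the
operator
$$
P=\partial_t+\nabla\cdot(A\nabla),
$$
whose coefficient matrix $A=(a^{ij}(x,t))$ is real, symmetric, locally
Lipschitz and uniformly elliptic:
\begin{equation}\label{ell}
\lambda|\xi|^2\leq\langle A\xi,\xi\rangle\leq\Lambda|\xi|^2
\qquad(\xi\in\R^n),
\end{equation}
with $0<\lambda\leq\Lambda$. Throughout, $\nabla$ is the gradient in $x$,
repeated indices are summed, and bounds involving derivatives are meant almost
everywhere. \emph{Backward uniqueness} is the statement that the system
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
|Pu|\leq N(|u|+|\nabla u|)&\text{in }\R^n_+\times[0,T],\\
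|u(x,t)|\leq Ne^{N|x|^2}&\text{in }\R^n_+\times[0,T],\\
u(x,0)=0&\text{in }\R^n_+
\end{array}
\right.
\end{equation}
has only the zero solution, although nothing is prescribed on $\{x_n=0\}$.

We take solutions $u\in C([0,T];L^2_{\rm loc}(\R^n_+))$ for which $\nabla u$,
$\nabla^2u$ and $\partial_tu$ are square integrable on compact subsets of
$\R^n_+\times[0,T)$. By interior $L^2$ regularity, this class includes the
classical and the usual weak solutions; note that $t=0$ is the final time for
the backward operator $P$.

For $A=I$, backward uniqueness is due to Escauriaza, Seregin and
\v{S}ver\'ak. They treated the exterior of a ball \cite{ESS1} and the half
space \cite{ESS2}, and applied it to the Navier--Stokes equations \cite{ESS3}.
Li and \v{S}ver\'ak \cite{LS} extended it to bounded solutions in cones of
opening greater than $2\arccos(1/\sqrt3)$. An example of Escauriaza, recorded
in \cite{LS}, shows that it fails when the opening is less than $\pi/2$.

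For variable coefficients, Nguyen \cite{Ng} obtained the half space result
under hypotheses that include $|\nabla a^{ij}|\leq C(1+|x|)^{-1-\delta}$ with
$\delta>0$. Wu and Zhang \cite[Theorem 1.1]{WZ1} reached the critical rate of
decay. They assume
\begin{equation}\label{WZ}
|\nabla a^{ij}|+|\partial_ta^{ij}|\leq M,\qquad
|\nabla a^{ij}|\leq\frac{E}{|x|},\qquad E<E_0(n,\Lambda,\lambda).
\end{equation}
By transplanting Escauriaza's example to a half plane, they also showed that
the restriction on $E$ cannot be dropped. In the whole space it can be
\cite{WZ2}.

The purpose of this note is to give a simpler proof of the theorem of Wu and
Zhang. We prove it in the following form.

\begin{theorem}\label{main}
There is a number $E_0=E_0(n,\Lambda,\lambda)>0$ with the following property.
Let $M,N,T>0$ be arbitrary, let $E<E_0$, and let $A$ satisfy \eqref{ell} and
\begin{equation}\label{hyp}
|\partial_ta^{ij}|\leq M,\qquad|\nabla a^{ij}|\leq\frac{E}{x_n}
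\qquad\text{in }\R^n_+\times[0,T].
\end{equation}
Then every solution of \eqref{sys} is identically zero.
\end{theorem}

Since $x_n\leq|x|$, the hypothesis \eqref{WZ} implies \eqref{hyp}.

The proof rests on one Carleman inequality. Let $Q=\R^n_+\times(0,1)$;
integrals over subsets of $Q$ are taken with respect to $dx\,dt$. For
$\gamma\geq1$ and $0<\eps<1$, put
\begin{equation}\label{weight}
\begin{gathered}
\varphi=\gamma(1-t)^2x_n^{3/2},\qquad\Phi=\varphi-2\eps^2|x|^2,\\
\Omega_\gamma=\{(x,t)\in Q\,|\,\varphi>\eps^2|x|^2+\eps^{-1}\}.
\end{gathered}
\end{equation}

\begin{proposition}\label{carleman}
There is $\eps=\eps(n,\Lambda,\lambda)\in(0,1)$ such that, if $A$ satisfies
\eqref{ell} and
\begin{equation}\label{small}
|\partial_ta^{ij}|\leq\eps,\qquad|\nabla a^{ij}|\leq\frac{\eps}{x_n}
\qquad\text{in }Q,
\end{equation}
then for all $\gamma\geq1$ and $w\in C_0^\infty(\Omega_\gamma)$,
\begin{equation}\label{C}
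8\eps^2\int_Qe^{2\Phi}(w^2+|\nabla w|^2)\leq\int_Qe^{2\Phi}|Pw|^2.
\end{equation}
\end{proposition}

The simplification comes from the choice of $\Omega_\gamma$. The inequality in
\cite{WZ1} is proved on all of $\{x_n\geq1\}$. There the two parts of the
weight interact, and a specially constructed function has to replace $|x|^2$
in order to control the interaction. But outside $\Omega_\gamma$ we have
$e^\Phi\leq Ce^{-\eps^2|x|^2}$ uniformly in $\gamma$, so that region can be
cut off at a cost polynomial in $\gamma$. This has three consequences.
\begin{itemize}
\item[(i)] As $\varphi>\eps^2|x|^2$ in $\Omega_\gamma$, the quadratic part of
$\Phi$ produces relative errors $O(\eps)$. The main terms involve only
$\varphi$, a monomial in $1-t$ and $x_n$.
\item[(ii)] As $\varphi>\eps^{-1}$ in $\Omega_\gamma$, the terms of lower
order in $\varphi$ are also relative errors $O(\eps)$. They need no further
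integration by parts, so $A$ is differentiated only once and is not mollified.
\item[(iii)] The sets $\Omega_\gamma$ are bounded and exhaust $Q$. We
therefore get $u=0$ on all of $Q$ directly, whereas \cite{WZ1} concludes with
the unique continuation theorem of Escauriaza and Fern\'andez \cite{EF}.
\end{itemize}

\begin{remark}
The other ingredients are known. Weights combining $f(t)x_n^\alpha$,
$1<\alpha<2$, with a negative quadratic term come from \cite{ESS2,ESS3}. That
one Carleman inequality suffices when this term involves all the space
variables was observed in \cite{WZ1}. Rescaling, and cutting off along level
sets related to the weight, are used in all of these papers. Carleman
inequalities whose support is tied to the large parameter appear in \cite{Ng}.
Lemma \ref{basic} below is the standard multiplier computation, with a free
zero order term as in \cite{EF,LS}, and with a remainder left out of the cross
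product as in the method of Fursikov and Imanuvilov \cite{FI}.
\end{remark}

\begin{remark}
We reprove the uniqueness theorem of \cite{WZ1}, not the Carleman inequalities
stated there. An explicit value of $E_0$ is given in a remark of \cite{WZ1};
we do not keep track of ours.
\end{remark}

Section 2 derives Theorem \ref{main} from Proposition \ref{carleman}, and
Section 3 proves the proposition. The letter $C$ and the notation $O(\cdot)$
always involve constants that depend only on $n,\Lambda,\lambda$.

\section{Proof of Theorem \ref{main}}

Fix the number $\eps$ of Proposition \ref{carleman}. We begin with the case of
small constants, to which the theorem reduces by scaling.

\begin{lemma}\label{unit}
Let $T=1$ and let $A$ satisfy \eqref{ell} and \eqref{small}. If
$u(\cdot,0)=0$,
$$
|Pu|\leq\eps(|u|+|\nabla u|)\ \text{ in }Q,\qquad\text{and}\qquad
J:=\int_Qe^{-2\eps^2|x|^2}u^2<\infty,
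$$
then $u=0$ in $Q$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to
$1$ on $[2,\infty)$. Put
$$
\rho=\varphi-\eps^2|x|^2-\eps^{-1},\qquad\eta=\chi(\rho),\qquad w=\eta^2u.
$$
In $\Omega_\gamma=\{\rho>0\}$ we have
$\gamma x_n^{3/2}\geq\max\{1,\eps^2|x|^2\}$, and hence
\begin{equation}\label{size}
\gamma^{-2/3}\leq x_n\leq|x|\leq\eps^{-4}\gamma^2.
\end{equation}
On this set, therefore, $|\partial_t\rho|\leq C\gamma^4$ and
$|\nabla\rho|+|\nabla^2\rho|+|\nabla a^{ij}|\leq C\gamma^2$. It follows that
\begin{equation}\label{cut}
|\nabla\eta|^2+|\partial_t\eta|+|P(\eta^2)|\leq C\gamma^4.
\end{equation}

The function $w$ vanishes at $t=0$ and is supported in $\{\rho\geq1\}$, a
compact subset of $\R^n_+\times[0,1)$. Extend it by zero, shift it slightly
forward in time and mollify. This approximates $w$, $\nabla w$, $\nabla^2w$
and $\partial_tw$ in $L^2$ using functions of $C_0^\infty(\Omega_\gamma)$, so
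\eqref{C} holds for $w$.

We have
$$
Pw=\eta^2Pu+uP(\eta^2)+4\eta\langle A\nabla\eta,\nabla u\rangle,\qquad
\eta^2\nabla u=\nabla w-2u\eta\nabla\eta.
$$
The derivatives of $\eta$ vanish where $\rho>2$, so \eqref{cut} gives
$$
|Pw|^2\leq4\eps^2(w^2+|\nabla w|^2)
+C\gamma^8(u^2+\eta^2|\nabla u|^2)\mathbf 1_{\{\rho\leq2\}}.
$$
Insert this in \eqref{C} and absorb the first term on the left. Where
$\rho\leq2$ we have $\Phi=\rho+\eps^{-1}-\eps^2|x|^2\leq C-\eps^2|x|^2$. Thus,
with $\zeta=\eta e^{-\eps^2|x|^2}$,
\begin{equation}\label{absorb}
\int_Qe^{2\Phi}w^2\leq C\gamma^8\Big(J+\int_Q\zeta^2|\nabla u|^2\Big).
\end{equation}

To bound the last integral, multiply $Pu$ by $\zeta^2u$ and integrate by
parts. There are no boundary terms, and
$$
\int_Q\zeta^2\langle A\nabla u,\nabla u\rangle
=-\int_Q\big(\zeta^2uPu+2\zeta u\langle A\nabla u,\nabla\zeta\rangle
+u^2\zeta\partial_t\zeta\big).
$$
Ellipticity, the bound on $Pu$ and Young's inequality, followed by
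\eqref{size} and \eqref{cut}, yield
$$
\int_Q\zeta^2|\nabla u|^2
\leq C\int_Q(\zeta^2+|\nabla\zeta|^2+|\zeta\partial_t\zeta|)u^2
\leq C\gamma^4J.
$$
So the right side of \eqref{absorb} is at most $C\gamma^{12}J$.

Let $K\subset Q$ be compact. There is $c>0$ such that $\Phi\geq c\gamma$ and
$\eta=1$ on $K$ for all large $\gamma$. Hence
$$
\int_Ku^2\leq C\gamma^{12}e^{-2c\gamma}J\longrightarrow0
\qquad\text{as }\gamma\to\infty.
$$
Since $K$ was arbitrary, $u=0$ in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $E_0=\eps$. Choose an integer $L$ so large that $r=\sqrt{T/L}$ satisfies
$$
r\leq1,\qquad r^2M\leq\eps,\qquad rN\leq\eps,\qquad r^2N<\eps^2.
$$
For $l=0,\dots,L-1$ and $0\leq t\leq1$, set
$$
u_l(x,t)=u(rx,r^2(l+t)),\qquad A_l(x,t)=A(rx,r^2(l+t)).
$$
The bound $|\nabla a^{ij}|\leq E/x_n$ is invariant under this scaling, so
$A_l$ satisfies \eqref{ell} and \eqref{small}. Moreover,
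$$
|\partial_tu_l+\nabla\cdot(A_l\nabla u_l)|
\leq N(r^2|u_l|+r|\nabla u_l|)\leq\eps(|u_l|+|\nabla u_l|),
$$
and $|u_l|\leq Ne^{r^2N|x|^2}$ gives $e^{-\eps^2|x|^2}u_l\in L^2(Q)$. If $u$
vanishes at time $lr^2$, then Lemma \ref{unit} and continuity in time show
that it vanishes for $lr^2\leq t\leq(l+1)r^2$. The theorem follows by
induction on $l$.
\end{proof}

\section{Proof of the Carleman Inequality}

In this section $\eps\in(0,1)$ is still to be chosen, and all constants are
independent of both $\eps$ and $\gamma$. Set
$$
Z=-2A\nabla\Phi,\qquad X=\partial_t+Z^k\partial_k,\qquad
q=\langle A\nabla\Phi,\nabla\Phi\rangle-\partial_t\Phi.
$$
The vector field $X$ acts on vectors and matrices entry by entry. The first
lemma holds for any smooth weight $\Phi$.

\begin{lemma}\label{basic}
Let $h$ be locally Lipschitz in $Q$, and put $H=\nabla\cdot Z+2h$. For
$w\in C_0^\infty(Q)$ and $v=e^\Phi w$,
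\begin{equation}\label{mult}
\begin{split}
\int_Qe^{2\Phi}|Pw|^2\geq{}&
\int_Q\Big(\langle(HA+XA)\nabla v,\nabla v\rangle
-2\langle A\nabla v,\nabla Z^k\rangle\partial_kv\Big)\\
&+\int_Q\Big(-Xq-Hq-\frac{H^2}{4}\Big)v^2
+2\int_Qv\langle A\nabla v,\nabla h\rangle.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\nabla\cdot(A\nabla v)+qv$ and $g=Xv-hv$. Then
$$
e^\Phi Pw=f+Xv+\tfrac12(\nabla\cdot Z)v=f+g+\tfrac12Hv,
$$
and so
\begin{equation}\label{fg}
2fg\leq\tfrac12(f+g)^2\leq e^{2\Phi}|Pw|^2+\tfrac14H^2v^2.
\end{equation}
Put $F=\langle A\nabla v,\nabla v\rangle-qv^2$. Since
$\nabla g=X\nabla v+\partial_kv\nabla Z^k-h\nabla v-v\nabla h$, the product
rule gives
\begin{align*}
2qvg-2\langle A\nabla v,\nabla g\rangle={}&(2hF-XF)
+\langle(XA)\nabla v,\nabla v\rangle-(Xq)v^2\\
&-2\langle A\nabla v,\nabla Z^k\rangle\partial_kv
+2v\langle A\nabla v,\nabla h\rangle.
\end{align*}
Both $F$ and $g$ are Lipschitz with compact support. Integrating by parts, the
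left side has integral $2\int_Qfg$, and $2hF-XF$ has integral $\int_QHF$. Now
\eqref{mult} follows from \eqref{fg}.
\end{proof}

Assume \eqref{ell} and \eqref{small}, and take the weight \eqref{weight}. We
measure all terms by two quantities $\mu$ and $\tau$, defined by
$$
\sigma=\frac1{1-t},\qquad m=\frac{a^{nn}\varphi}{x_n^2},\qquad
\mu=\sigma+m,\qquad\tau=\sqrt{\varphi\mu}.
$$
In $\Omega_\gamma$ they satisfy
\begin{equation}\label{scales}
1\leq\mu\leq\eps\tau^2,\qquad\eps|x|\leq\tau,\qquad
\frac1{x_n}\leq\frac{C\mu}{\tau}.
\end{equation}
Indeed, the first two statements follow from $\sigma\geq1$,
$\varphi\geq\eps^{-1}$ and $\varphi\geq\eps^2|x|^2$. The third follows from
$\tau^2/x_n^2=m\mu/a^{nn}\leq\mu^2/\lambda$.

We apply Lemma \ref{basic} with
$$
h=m+\frac{\sigma}{4}.
$$
The next lemma, verified at the end of the section, bounds the coefficients
in \eqref{mult}.

\begin{lemma}\label{est}
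In $\Omega_\gamma$, for all $\xi\in\R^n$,
\begin{gather}
\nabla\Phi=O(\tau),\qquad XA=O(\eps\mu),\qquad\nabla h=O(\eps\mu\tau),
\label{E1}\\
H=\tfrac12\mu+O(\eps\mu),\qquad
-\langle A\xi,\nabla Z^k\rangle\xi_k\geq-C\eps\mu|\xi|^2,\label{E2}\\
|q|\leq(\tfrac94+C\eps)\tau^2,\qquad-Xq\geq(2-C\eps)\mu\tau^2.\label{E3}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{carleman}]
By Lemma \ref{est} and \eqref{scales}, in $\Omega_\gamma$ we have
\begin{gather*}
|Hq|\leq(\tfrac98+C\eps)\mu\tau^2,\qquad H^2\leq C\mu^2\leq C\eps\mu\tau^2,\\
|v\langle A\nabla v,\nabla h\rangle|\leq C\eps\mu(|\nabla v|^2+\tau^2v^2).
\end{gather*}
Inserting these and the remaining bounds of Lemma \ref{est} in \eqref{mult},
we get
$$
\int_Qe^{2\Phi}|Pw|^2\geq\int_{\Omega_\gamma}\mu
\Big[\Big(\frac\lambda2-C\eps\Big)|\nabla v|^2
+\Big(2-\frac98-C\eps\Big)\tau^2v^2\Big].
$$
Also $\mu,\tau\geq1$ in $\Omega_\gamma$ and
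$e^\Phi\nabla w=\nabla v-v\nabla\Phi$, so
$$
e^{2\Phi}(w^2+|\nabla w|^2)\leq C\mu(|\nabla v|^2+\tau^2v^2).
$$
These two inequalities give \eqref{C} when $\eps=\eps(n,\Lambda,\lambda)$ is
small enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{est}]
By \eqref{scales}, $\varphi/x_n\leq C\varphi\mu/\tau=C\tau$ and
$\eps^2|x|\leq\eps\tau$. Note also that $\varphi/x_n^2\leq C\mu$. The
derivatives of the weight are
\begin{equation}\label{der}
\begin{gathered}
\nabla\Phi=\frac{3\varphi}{2x_n}e_n+O(\eps\tau),\qquad
\nabla^2\Phi=\frac{3\varphi}{4x_n^2}\,e_n\otimes e_n+O(\eps\mu),\\
\partial_t\Phi=-2\sigma\varphi,\qquad
\nabla\partial_t\Phi=-\frac{3\sigma\varphi}{x_n}e_n,\qquad
\partial_t^2\Phi=2\sigma^2\varphi,
\end{gathered}
\end{equation}
where $e_n$ is the last coordinate vector.

\smallskip
\emph{Proof of \eqref{E1}.} By \eqref{der}, $\nabla\Phi$ and $Z$ are
$O(\tau)$. By \eqref{small} and \eqref{scales},
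\begin{equation}\label{dA}
|\partial_ta^{ij}|+\tau|\nabla a^{ij}|\leq C\eps\mu,
\end{equation}
so $XA=O(\eps\mu)$. Since $m=\gamma(1-t)^2a^{nn}x_n^{-1/2}$, we also have
$$
|\nabla h|=|\nabla m|\leq\frac{Cm}{x_n}\leq\frac{C\mu^2}{\tau}
\leq C\eps\mu\tau.
$$

\emph{Proof of \eqref{E2}.} Differentiate $Z^k=-2a^{kj}\partial_j\Phi$ and use
\eqref{der} and \eqref{dA}:
$$
\nabla Z^k=-\frac{3\varphi}{2x_n^2}\,a^{kn}e_n+O(\eps\mu).
$$
Thus $\nabla\cdot Z=-\frac32m+O(\eps\mu)$, which gives
$H=\frac12(m+\sigma)+O(\eps\mu)$. The same formula gives
$$
-\langle A\xi,\nabla Z^k\rangle\xi_k
=\frac{3\varphi}{2x_n^2}(a^{nk}\xi_k)^2+O(\eps\mu)|\xi|^2
\geq-C\eps\mu|\xi|^2.
$$

\emph{Proof of \eqref{E3}.} From \eqref{der},
$$
q=\varphi\big(\tfrac94m+2\sigma\big)+O(\eps\tau^2),\qquad
Z^n=-3mx_n+O(\eps\tau).
$$
The first formula gives the bound on $|q|$. Next, the definitions of $q$ and
$Z$ give
$$
-Xq=X\partial_t\Phi+\langle Z,X\nabla\Phi\rangle
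-\langle(XA)\nabla\Phi,\nabla\Phi\rangle.
$$
The last term is $O(\eps\mu\tau^2)$ by \eqref{E1}. Using \eqref{der} and then
the formula for $Z^n$, we obtain
\begin{align*}
-Xq&=\partial_t^2\Phi+2\langle Z,\nabla\partial_t\Phi\rangle
+\langle\nabla^2\Phi\,Z,Z\rangle+O(\eps\mu\tau^2)\\
&=2\sigma^2\varphi-\frac{6\sigma\varphi}{x_n}Z^n
+\frac{3\varphi}{4x_n^2}(Z^n)^2+O(\eps\mu\tau^2)\\
&=\varphi\Big(2\sigma^2+18\sigma m+\frac{27}{4}m^2\Big)+O(\eps\mu\tau^2).
\end{align*}
The main term is at least $2\varphi(\sigma+m)^2=2\mu\tau^2$.
\end{proof}

\end{document}
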